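\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ep}{\epsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Ten-dimensional symmetry of four-point functions\\[4pt]
in planar $N=4$ supersymmetric Yang-Mills theory\\[4pt] at all loops}

\vspace{25pt}
{\bf Abstract}
\end{center}

The loop integrands of the four-point functions of half-BPS operators of
arbitrary weights in planar $N=4$ supersymmetric Yang-Mills theory are analysed
by means of twistor Feynman rules. We prove that, at every loop order, they are
all generated by one permutation-symmetric rational function with
ten-dimensional conformal symmetry, as conjectured by Caron-Huot and Coronado.
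Its only singularities are simple poles at ten-dimensional null separation. The
symmetry holds for the whole maximally nilpotent correlator of any number of
half-BPS multiplets. The proof rests on an extension of the Feynman rules to
R-symmetry polarisations which are not null.

\section{Introduction}

Four-point functions of half-BPS operators are the simplest correlators of
protected operators in $N=4$ supersymmetric Yang-Mills (SYM) theory which depend
on the coupling. For the stress-tensor multiplet the correction of order $g^2$
was obtained by Eden, Howe, Schubert, Sokatchev and West \cite{ehssw}, see also
\cite{gps}. (We refer to order $g^{2\ell}$ as $\ell$ loops, so that the two-loop
graphs of \cite{ehssw} have $\ell=1$.) The next order followed in \cite{two}.
After the discovery of a hidden permutation symmetry \cite{ehks}, the planar
integrand of this correlator was constructed order by order, by now up to
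thirteen loops \cite{high}, and it has been integrated up to four loops
\cite{int}. Less is known for operators of arbitrary weights. Their planar
integrands have been fixed from an ansatz up to three loops \cite{cdhs} and,
with input from integrability, up to five \cite{cggp}.

Caron-Huot and Coronado \cite{cc} noticed that all these results for higher
weights follow from the stress-tensor integrand if the distances $x_{ij}^2$ are
replaced by ten-dimensional ones, which combine space-time and R-symmetry
variables. A similar symmetry had been seen in supergravity \cite{ct}. They
conjectured that a generating function with ten-dimensional conformal symmetry
exists at every loop order. With M\"uhlmann \cite{ccm} they then derived twistor
Feynman rules for all half-BPS multiplets, generalising those of \cite{cdehkms}.
These rules produce ten-dimensional denominators, and they were used to confirm
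the symmetry for small numbers of points. The numerators of the individual graphs
do not have the symmetry, however. Although it has since been extended to other
observables \cite{giant}, we know of no proof to all orders.

In this paper we prove the conjecture. We do so in the stronger form tested in
\cite{ccm}, where the Lagrangian insertions are also replaced by multiplets of
arbitrary weight. The result is equation (\ref{main}), and its specialisation to
four-point integrands is equation (\ref{four}). We also show that the dependence
on the weights saturates at the value observed in \cite{cdhs,cggp}, for all
$\ell$, and that the ten-dimensional function is a sum of planar graphs for
$2\le\ell\le8$. From field theory we take the Lagrangian insertion formula, the
Feynman rules of \cite{ccm} and the chiral supersymmetry of the correlators. The
rest is finite-dimensional algebra.

The difficulty is that a ten-dimensional conformal transformation does not
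preserve the null condition on the R-symmetry polarisations, so it does not act
on the correlator at all. We therefore extend the Feynman rules to polarisations
which are not null. The extension was suggested by the massive MHV rules on the
Coulomb branch \cite{mass}, by the dual conformal symmetry of massive and
ten-dimensional amplitudes \cite{dual}, and by the relation to those amplitudes
proposed in \cite{cc}, but we use no results about amplitudes. The spurious poles
of the new rules cancel by a four-term identity, which generalises the
cancellations found in \cite{cdehkms,ccm}. The missing symmetry generators are
then obtained graph by graph from Maxwell's construction of reciprocal figures
\cite{maxwell}.

In section 2 we state the result and express the correlator through a restricted
class of twistor graphs. Section 3 contains the extended Feynman rules. In
section 4 we derive the symmetries of the sum over graphs, and in section 5 we
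construct the ten-dimensional function, find its singularities and return to
the four-point functions. Some open points are listed in the conclusions. Two
facts about null vectors in twelve dimensions are proved in the appendix.

\section{Loop integrands in terms of twistor graphs}

\subsection{Kinematics and statement of the result}

All variables are complex. Let $\T=\C^4$ be twistor space and $\T'=\C^4$ the
fundamental representation of the R-symmetry group. For bivectors in either
space we write
\begin{equation}
\Pf x=x^{12}x^{34}+x^{31}x^{24}+x^{23}x^{14},\qquad
\Pf(x+x')=\Pf x+\Pf x'+x\cdot x' .
\end{equation}
A space-time point is a bivector $x_i\in\Lambda^2\T$ with $\Pf x_i=0$, and
$x_i\cdot x_j=x_{ij}^2$. A polarisation is a bivector
$y_i=y_{i1}\wedge y_{i2}\in\Lambda^2\T'$. They define two-dimensional subspaces
$L_i\subset\T$ and $\Pi_i\subset\T'$. The free propagator is
$d_{ij}=y_i\cdot y_j/x_i\cdot x_j$. We combine the two bivectors into
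$X=(x,y)\in\C^{12}$ and set
\begin{equation}
Q(X)=\Pf x-\Pf y,\qquad s_{ij}=x_i\cdot x_j-y_i\cdot y_j .
\end{equation}
The cone $Q=0$ is the embedding-space description of ten-dimensional space,
$SO(12)$ is its conformal group, and $s_{ij}$ is the squared distance. We call a
point of this cone {\it physical} if $\Pf x=\Pf y=0$. For physical points
$s_{ij}=x_{ij}^2(1-d_{ij})$.

The chiral odd coordinate at a physical point is a linear map
$\theta_i:L_i\to\T'$. A half-BPS multiplet depends only on the four components
$\theta_i^+=\theta_i \bmod \Pi_i$. The sixteen chiral supersymmetries are the
shifts $\delta\theta_i=\Xi|_{L_i}$, where $\Xi:\T\to\T'$ is an odd linear map.

Let $G_n$ be the planar connected correlator, in self-dual $U(N_c)$ SYM theory,
of $n$ multiplets with lowest components
$\sum_{k\ge1}\frac1k{\rm tr}\,(y_i\cdot\phi(x_i))^k$. We drop the overall power
of $N_c$. By supersymmetry the Grassmann degree of $G_n$ is at most
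$\max(0,4n-16)$, and its part $G_n^{\rm max}$ of degree $4n-16$ is proportional
to the invariant \cite{ehks}
\begin{equation}
{\cal I}_n=\int d^{16}\Xi\;\prod_{i=1}^n\delta^4(\theta_i^+-\delta\theta_i^+).
\end{equation}
The chiral Lagrangian is the top component of the multiplet with $k=2$. Hence
$G^{\rm max}_{4+\ell}$ contains the $\ell$-loop integrands of all four-point
functions \cite{ehks,ccm}.

We shall prove that for every $n\ge6$
\begin{equation}\label{main}
G_n^{\rm max}={\cal I}_n\,f_n(X_1,\ldots,X_n),\qquad
f_n=\frac{p_n(X_1,\ldots,X_n)}{\prod_{i<j}s_{ij}},
\end{equation}
{\it where $p_n$ is a polynomial, homogeneous of degree $n-5$ in each $X_i$,
symmetric under all permutations of the points, and invariant under $SO(12)$.}
The one-loop case $n=5$ is known \cite{cc,ccm}.

\subsection{The twistor Feynman rules}

The rules depend on a reference twistor $Z_*$, whose odd part we take to be zero.
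In a unimodular basis of $\T$ with $Z_*=e_4$ we split any bivector into
\begin{equation}
W=(x^{23},x^{31},x^{12})\in V,\qquad U=(x^{14},x^{24},x^{34})\in V^*,\qquad
\Pf x=U\cdot W .
\end{equation}
Invariantly, $V\cong\C^3$ is the space of linear forms on $\T$ which vanish on
$Z_*$, and $W$ is the form $Z\mapsto x\cdot(Z\wedge Z_*)$. We denote the
determinant on $V$ by $\br{uvw}$ and abbreviate $\br{ijk}=\br{W_iW_jW_k}$.

At a physical point the map $u\mapsto\sigma_i(u)=(u\times W_i,\,-U_i\cdot u)$
identifies $V/W_i$ with $L_i$. It carries $\br{W_iuv}$ into the spinor bracket on
$L_i$. We write $\theta_i(u)$ for $\theta_i(\sigma_i(u))$, so that the
supersymmetries become
\begin{equation}\label{susy}
\delta\theta_i(u)=\br{W_i\,u\,\xi}+\chi\;U_i\cdot u,\qquad
\xi\in V\otimes\T',\quad\chi\in\T' .
\end{equation}
The twelve parameters $\xi$ describe the maps with $\Xi(Z_*)=0$.

A propagator between $i$ and $j$ ends on $L_i$ at $\sigma_{ij}=\sigma_i(W_j)$,
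since $\sigma_{ij}+\sigma_{ji}\propto Z_*$. The odd coordinates
$\psi_{ij}^\rho$, $\rho=1,2$, of its end points are defined by
\begin{equation}\label{psi}
\theta_i(W_j)+\theta_j(W_i)=y_{i\rho}\psi_{ij}^\rho+y_{j\rho}\psi_{ji}^\rho .
\end{equation}
For three points $(\sigma_a,\psi_a)$ at the same vertex one defines
\begin{equation}
R(1,2,3)=\frac{\delta^2(\br{23}\psi_1+\br{31}\psi_2+\br{12}\psi_3)}
{\br{12}\br{23}\br{31}},\qquad \br{ab}=\br{\sigma_a\sigma_b}.
\end{equation}
This is antisymmetric, squares to zero and vanishes when two of the points
coincide. We take $\delta^2(\psi)=\psi^2\psi^1$. The opposite sign gives the same
$G_n^{\rm max}$, which has even degree in the $R$'s. When evaluated on ends of
propagators, $R$ depends only on the $\theta^+$ and is invariant under the
shifts $\xi$.

By a {\it graph} we mean a connected graph drawn on the oriented sphere, with
labelled vertices. Multiple edges are allowed, but no edge joins a vertex to
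itself. A {\it corner} is a pair of consecutive edges at a vertex. The rules of
\cite{ccm}, section 3, state that for $n\ge3$
\begin{equation}\label{rules}
G_n=\sum_\Gamma\ \prod_{{\rm edges}\ e}d_e\ \prod_{i=1}^n\Delta_i,\qquad
\Delta_i=\prod_{a=1}^m\big(1+R(a,a+1,\mu)\big).
\end{equation}
Here $a$ runs cyclically over the $m$ edges at $i$, and $\Delta_i$ is independent
of the auxiliary point $\mu$. For two points $G_2=\sum_kd_{12}^k/k$. Summing over
bundles of parallel edges removes all faces with two sides and replaces $d_{ij}$ by
\begin{equation}
D_{ij}=\frac{d_{ij}}{1-d_{ij}}=\frac{y_i\cdot y_j}{s_{ij}} .
\end{equation}

\subsection{Reduction to admissible graphs}

We call a graph {\it admissible} if the two edges of every corner lead to
different vertices. In particular all valences are then at least two, and for
given $n$ there are finitely many such graphs. We now show that for $n\ge5$
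\begin{equation}\label{adm}
G_n^{\rm max}=\sum_{\Gamma\ {\rm admissible}}\ \prod_eD_e\prod_i\Delta_i\,
\Big|_{{\rm degree}\ 4n-16}.
\end{equation}

First we remove {\it pendant} vertices, those with only one neighbour. Let
$G_n^S$ be the part of (\ref{rules}) in which no vertex of the set $S$ is
pendant. We claim that $G_n-G_n^S$ has degree at most $\max(0,4n-20)$. This is
trivial for $n=2$ or $S=\emptyset$, and we use induction on $|S|$.

In $G_n^S-G_n^{S\cup\{v\}}$ the vertex $v$ is joined to a single vertex $j$, which
is not pendant if $n\ge3$. The edges $vj$ cut the sphere into discs. If we choose
$\mu=(\sigma_{jv},\psi_{jv})$ at $j$, the weight factorises over these discs. A
disc containing a non-empty set $B$ of vertices holds a graph on $B\cup\{j\}$,
with one corner at $j$ opened up. The sum over the choice of this corner
multiplies the weight of that graph by $m-\sum_aR(a,a+1,\mu)$, where $m$ is the
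valence of $j$ in it. This is the action of the Euler operator
$y_j\partial/\partial y_j$, because the $R$'s at $j$ have degree $-1$ in $y_j$.
The disc thus contributes $y_j\partial_{y_j}G^{S\cap B}_{B\cup\{j\}}$, which has
degree at most $\max(0,4|B|-12)$ by induction. Since $\sum|B|=n-2$, the claim
follows.

We may therefore omit graphs with pendant vertices, and then sum the bundles.
Suppose that a remaining graph has a corner at $i$ with both edges leading to
$j$. These edges enclose a set $B$ of $b\ge2$ vertices attached only at $j$, and
at least three vertices are not in $B$. With $\mu=(\sigma_{ji},\psi_{ji})$ at $j$
the weight splits into two factors. The first depends on the $\theta^+$ of
$B\cup\{j\}$ and on two components of $\theta_i^+$. The second depends on the
$\theta^+$ outside $B$. Both are invariant under the twelve shifts $\xi$. These
act freely on any three generic points: if $\xi=\sum_{a=1}^3W_a\xi_a$ fixes
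$\theta^+_{1},\theta^+_{2},\theta^+_{3}$, then $\xi_1\in\Pi_2\cap\Pi_3=0$, and so
on. The degree of the weight is thus at most
\begin{equation}
[4(b+1)+2-12]+[4(n-b)-12]=4n-18,
\end{equation}
which proves (\ref{adm}).

\section{Feynman rules for ten-dimensional points}

In this section we write the weights in (\ref{adm}) as Gaussian integrals which
make sense for points that are not physical. Let $\cC$ be the variety of
$n$-tuples of vectors with $Q(X_i)=0$. Let $\cC_6$ consist of those $n$-tuples
whose first six points are physical with $x_a\ne0$, together with planes $\Pi_a$
such that $y_a\in\Lambda^2\Pi_a$, $a=1,\ldots,6$. The plane is an extra datum only
when $y_a=0$. Both varieties are irreducible.

Take a point of $\cC_6$ and any graph $\Gamma$. To each vertex we assign an odd
linear map $\theta_i:V/W_i\to\T'$, with the measure $d^8\theta_i$ normalised by
the area form $\br{W_i\,\cdot\,\cdot}$. To each edge we assign an odd covector
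$\eta_{eI}$, $I=1,\ldots,4$. The form $y(\eta,\eta')=y^{IJ}\eta_I\eta'_J$ is
symmetric, and $\int d^4\eta\,\exp\frac12y(\eta,\eta)=\Pf y$. Let the edges at $i$
be $e_1,\ldots,e_m$ in anticlockwise order, leading to $j_1,\ldots,j_m$. We define
\begin{equation}\label{S}
S_\Gamma=\sum_{i=1}^n\Big[\sum_a\eta_{e_a}\theta_i(W_{j_a})
+\frac12\sum_{a<b}\br{i\,j_a\,j_b}\;y_i(\eta_{e_a},\eta_{e_b})\Big].
\end{equation}
For a homogeneous polynomial $P$ of degree 16 in
$\theta_1^+,\ldots,\theta_6^+$ we put
\begin{equation}\label{w}
I_\Gamma=\int\prod_id^8\theta_i\prod_ed^4\eta_e\;P\,e^{S_\Gamma},\qquad
w_\Gamma=\frac{I_\Gamma}{\prod_es_e\ \prod_{i}\prod_a\br{i\,j_a\,j_{a+1}}},\qquad
A(P)=\sum_{\Gamma\ {\rm admissible}}w_\Gamma .
\end{equation}
Note that $I_\Gamma$ is defined even if $\Gamma$ is not admissible.

The choice of the first edge at a vertex does not matter. Moving $e_1$ to the end
changes $S_\Gamma$ by $-\sum_b\br{i\,j_1j_b}\,y_i(\eta_{e_1},\eta_{e_b})$. This is
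undone by shifting $\theta_i^J(u)$ by a multiple of
$\br{W_iW_{j_1}u}\,y_i^{IJ}\eta_{e_1I}$. For $i\le6$ the shift lies in $\Pi_i$,
so $P$ is unaffected.

The weights are covariant under $SL(\T)\times SL(\T')$ if $Z_*$ is transformed as
well. They have degree zero in $Z_*$, since $Z_*\to tZ_*$ multiplies $W_i$ by $t$
and $\br{ijk}$ by $t^2$, so that numerator and denominator both gain $t^4$ per
edge. They have degree $-4$ in each $X_i$. Indeed, $X_i\to tX_i$ is compensated in
$S_\Gamma$ by $\theta_i(u)\to t\theta_i(u)$ and $\eta_{e_a}\to\eta_{e_a}/t$. Hence
$I_\Gamma$ scales as $t^{4m-4}$, while the corners give $t^{3m}$ and the
propagators $t^m$.

Now let all $n$ points be physical and generic. We write
$\theta_i=\theta_i^0+y_{i\rho}\vartheta_i^\rho$, where $\theta_i^0$ represents
$\theta_i^+$, and $d^8\theta_i=d^4\theta_i^+d^4\vartheta_i$. On an edge $ij$ we
use the variables $\eta_ey_{i\rho}$ and $\eta_ey_{j\rho}$. The Jacobian
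$y_i\cdot y_j$ turns $1/s_{ij}$ into $D_{ij}$. By (\ref{psi}) the integral over
the $\eta$'s and $\vartheta$'s then factorises over the vertices. With
$\zeta_{a\rho}=\eta_{e_a}y_{i\rho}$, a vertex gives
\begin{equation}
v_m=\int\frac{d^4\vartheta\,\prod_ad^2\zeta_a}{\br{12}\br{23}\cdots\br{m1}}
\exp\Big[\sum_a\zeta_{a\rho}\big(\vartheta^\rho(\sigma_a)+\psi_a^\rho\big)
+\frac12\sum_{a<b}\br{ab}(\zeta_{a1}\zeta_{b2}-\zeta_{a2}\zeta_{b1})\Big].
\end{equation}
For $m=2$ the $\vartheta$ integral sets $\zeta_1=\zeta_2=0$ and cancels the
denominator. We fix the sign of $d^4\vartheta$ by $v_2=1$. For $m\ge3$ we write
$\sigma_2=\alpha\sigma_1+\beta\sigma_3$, with $\alpha=\br{23}/\br{13}$ and
$\beta=\br{12}/\br{13}$. In terms of $\zeta_1+\alpha\zeta_2$ and
$\zeta_3+\beta\zeta_2$ the exponent is that of the vertex $(1,3,\ldots,m)$ plus
\begin{equation}
\zeta_{2\rho}(\psi_2-\alpha\psi_1-\beta\psi_3)^\rho
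-\frac{\br{12}\br{23}}{\br{13}}\,\zeta_{21}\zeta_{22}.
\end{equation}
Integrating over $\zeta_2$ we find $v_m=-(1+R(1,2,3))\,v_{m-1}$. Thus
$v_m=(-1)^m\Delta_i$, with $\mu$ at the first edge. If two non-consecutive edges
lead to the same vertex this holds by continuity. The signs cancel because the
sum of the valences is even. Comparing with (\ref{adm}) we obtain, for physical
points,
\begin{equation}\label{match}
A(P)=\int\prod_{i=1}^nd^4\theta_i^+\;P\;G_n^{\rm max}.
\end{equation}

\section{Symmetries of the sum over graphs}

\subsection{Cancellation of the spurious poles}

Here we show that $A(P)$ is independent of $Z_*$ on all of $\cC_6$. In this
statement $P$ is held fixed as a function of the maps
$\theta_a^+:L_a\to\T'/\Pi_a$.

\subsubsection{}

It is enough to consider a generic point of $\cC_6$. Then $A(P)$ is a rational
function of $Z_*\in\C P^3$ with poles at most on the quadrics $\br{ijk}=0$. These
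are smooth and distinct, as one sees for physical points, where $\br{ijk}=0$ is
the quadric through three skew lines. If there is no pole at a generic point of
each quadric, $A(P)$ is constant.

We fix $i,j,k$ and let $Z_*$ cross such a point along a curve with parameter
$\ep=\br{ijk}$. By homogeneity we may rescale $X_i,X_j,X_k$ so that
$W_i+W_j+W_k=0$ at $\ep=0$. Evaluating $Q(X_i+X_j+X_k)$ there gives
\begin{equation}\label{key}
s_{ij}+s_{jk}+s_{ki}+\Pf(y_i+y_j+y_k)=0 .
\end{equation}
The Pfaffian is generically non-zero, as is again clear for physical points.

A corner is {\it singular} if it lies at one of $i,j,k$ and its edges lead to the
other two. If there are $r$ singular corners, the denominator of $w_\Gamma$
vanishes as $\ep^r$. An {\it ear} is one of the vertices $i,j,k$ which is
two-valent and has two singular corners. We denote by $T$ the subgraph formed by
the edges among $i,j,k$.

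\subsubsection{}

The numerator $I_\Gamma$ is controlled by the zero modes of the quadratic form
$S_\Gamma$. There are always twelve {\it rigid motions}, with
$\delta\theta_l(u)=\br{W_l\,u\,\xi}$ at every vertex $l$ and $\delta\eta=0$. Each
of the following gives four more.

{\it Hinges.} If the removal of a vertex $l$ disconnects $\Gamma$, we can apply
the rigid motion $\xi=W_l\chi$ to one of the components only.

{\it The flex.} Let $\ep=0$, and suppose that each component of
$\Gamma\setminus\{i,j,k\}$ is attached to at most two of $i,j,k$. Put
$\delta\theta_i=\delta\theta_j=0$ and $\delta\theta_k(u)=\chi\br{W_iW_ju}$. On any
two of the three vertices this agrees with a rigid motion, so it extends to every
component.

{\it Cycles.} Let $C$ be a cycle made of two edges with the same end points or,
at $\ep=0$, a triangle in $T$. Suppose that $C$ bounds a disc whose interior
vertices are attached to at most two vertices $l,l'$ of $C$. We shift the
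$\eta$'s of $C$ by $(\lambda,-\lambda)$ in the first case and by
$(\lambda,\lambda,\lambda)$ in the second. The first term of (\ref{S}) is
invariant. At each vertex of $C$ let the ordering begin with an edge of $C$,
followed by the edges entering the disc and then the other edge of $C$. The
contributions of the two edges of $C$ to the second term of (\ref{S}) add up for
edges between them and cancel for all others. The variation at $l$ is therefore
$\sum_e\eta_e\varphi_l(W_c)$, summed over edges $e=lc$ with $c$ inside the disc,
where
\begin{equation}
\varphi_l^J(u)=\pm\br{W_lW_{l'}u}\;y_l^{IJ}\lambda_I ,
\end{equation}
and similarly at $l'$. There is a rigid motion $\xi=W_{l'}\chi+W_l\chi'$ equal to
$\varphi_l$ at $l$ and to $\varphi_{l'}$ at $l'$. Applying it to the interior
vertices cancels the variation. If the disc is a face, no $\theta$ is shifted.

Hinges and the flex have $\delta\eta=0$, whereas independent cycles have
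independent $\delta\eta$. Suppose that there are $12+4\kappa$ independent zero
modes at $\ep=0$. The polynomial $P$ can supply at most sixteen of the
corresponding integration variables, and each power of $\ep$ in the expansion of
$e^{S_\Gamma}$ at most two. Hence
\begin{equation}\label{bound}
I_\Gamma=O(\ep^{2\kappa-2}).
\end{equation}
If $\kappa\ge2$ for all $\ep$, then $I_\Gamma$ vanishes identically. We may thus
assume that $\Gamma$ either has no multiple edges, or has exactly one double edge
and no cut vertex.

Two further consequences will be needed. First, a graph which has no one-valent
vertex and is not admissible has $I_\Gamma\equiv0$. For the offending corner is
bounded by a double edge, which either encloses vertices hanging at a cut vertex,
or bounds a face and so gives zero modes absent from $P$. Secondly, a graph with
an ear has
\begin{equation}\label{ear}
I_\Gamma=O(\ep^2).
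\end{equation}
Indeed, at least two R-symmetry components of $\theta$ at the ear are absent from
$P$, and the integral over each of them is proportional to $\br{ijk}$.

\subsubsection{}

We now classify the graphs with $r>0$. Their subgraph $T$ is a path or a
triangle, possibly with one edge doubled. If $T$ contains a triangle, its
complement in the sphere has exactly two triangular regions, and all singular
corners lie in these. A region with a singular corner gives a cycle mode. If it
has exactly two, its contents hang at the third vertex and give a hinge. If it
has three, it is a face. When both regions have singular corners the flex exists.

Consider first an admissible graph without ears. We claim that it can have a pole
only if $r=1$, or if $r=3$ and the singular corners are those of one triangular
face. The remaining possibilities are as follows, the numbers in brackets giving
the singular corners of the two regions.
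\begin{center}
\begin{tabular}{llll}
$T$ & $r$ & zero modes & $I_\Gamma$\\ \hline
path with a double edge & 2 & cycle, flex & $O(\ep^2)$\\
triangle & 2 (2,0) & cycle, hinge & $O(\ep^2)$\\
triangle & 2 (1,1) & cycle, flex & $O(\ep^2)$\\
triangle & 3 (2,1) & cycle, flex, hinge & $O(\ep^4)$\\
triangle with a double edge & 2 (1,1) or 4 (3,1) & two cycles, flex & $O(\ep^4)$
\end{tabular}
\end{center}
In the first line let $ij$ be the double edge and $ik$ the single one. Then $ik$
is the only edge at $i$ on its side of the double edge, which is why the flex
exists. All other distributions of singular corners require an ear, or a cut
vertex together with a double edge. Every entry in the table is regular, as
claimed.

Next let $i$ be an ear. If $r=2$ there is no pole, by (\ref{ear}). If $r>2$, then
$T$ contains a triangle and both regions have a singular corner at $i$. If neither
region is a face we have $r\le4$, and there are a cycle, a flex and a hinge, so
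again there is no pole. We are left with the cases $(3,1)$, $(3,2)$ and $(3,3)$.
The numbers $(n_f,n_e)$ of triangular faces $ijk$ and of ears are $(1,1)$, $(1,2)$
and $(2,1)$ respectively, so that always
\begin{equation}
r=2n_f+n_e+1 .
\end{equation}
At each of $i,j,k$ the edges of these faces are consecutive, and we choose
orderings which keep them so. At $\ep=0$ there are $4n_f$ cycle modes $\lambda$
of the faces. At each ear there are also two modes
$\delta\theta(u)=\chi\br{W_iW_ju}$ in R-symmetry components absent from $P$. None
of these modes occurs in $P$. It follows that $I_\Gamma=O(\ep^{2n_f+n_e})$, and
the pole is at most simple. The leading coefficient of $I_\Gamma$ is the Pfaffian
of the $O(\ep)$ part of $S_\Gamma$ on these modes, times the integral over the
remaining variables at $\ep=0$.

Now reflect the union of these faces, reversing the order of their edges at
$i,j,k$. This is an involution on the graphs under consideration. It leaves
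$S_\Gamma$ and the product of the non-singular corners unchanged at $\ep=0$. In
the Pfaffian it preserves the $\chi\lambda$ terms and changes the sign of the
$\lambda\lambda$ terms. There are no $\chi\chi$ terms, so the $\lambda\lambda$
terms occur $2n_f-n_e$ times and give the sign $(-1)^{n_e}$. The $r-2n_e$
singular corners which are not at ears give $(-1)^{n_e+1}$. The residue is
therefore odd under the involution, and the sum of all graphs with ears is
regular.

\subsubsection{}

It remains to consider graphs without ears which have one singular corner or one
singular face. Their poles are at most simple. Let $\Gamma^+$ be a graph without
one-valent vertices, with a marked triangular face $ijk$ whose vertices have
valence at least three. We group it with the three graphs obtained by deleting a
side of this face, as in Figure 1. Each remaining graph occurs in exactly one such
family, since a singular corner can be closed to a triangle in exactly one way.

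\begin{center}
\setlength{\unitlength}{1pt}
\begin{picture}(320,80)(0,-28)
\multiput(0,0)(90,0){4}{\circle*{3}}
\multiput(40,0)(90,0){4}{\circle*{3}}
\multiput(20,40)(90,0){4}{\circle*{3}}
\multiput(-8,-6)(90,0){4}{$i$}
\multiput(44,-6)(90,0){4}{$j$}
\multiput(17,45)(90,0){4}{$k$}
\put(0,0){\line(1,0){40}}\put(0,0){\line(1,2){20}}\put(40,0){\line(-1,2){20}}
\put(90,0){\line(1,2){20}}\put(130,0){\line(-1,2){20}}
\put(180,0){\line(1,0){40}}\put(180,0){\line(1,2){20}}
\put(270,0){\line(1,0){40}}\put(310,0){\line(-1,2){20}}
\put(135,-26){Figure 1}
\end{picture}
\end{center}

We label the face anticlockwise, so that each of its corners gives $\ep$. At
$\ep=0$ the form $S_{\Gamma^+}$ is invariant under a common shift $\lambda$ of the
three $\eta$'s of the face. Deleting a side amounts to fixing this invariance by
setting one of them to zero. The three smaller graphs thus have the same
numerator $I_0$ at $\ep=0$. The term of $S_{\Gamma^+}$ quadratic in $\lambda$ is
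$\frac12\ep\,(y_i+y_j+y_k)(\lambda,\lambda)$, and the terms linear in $\lambda$
are $O(\ep)$. Hence
\begin{equation}
I_{\Gamma^+}=\ep^2\,\Pf(y_i+y_j+y_k)\,I_0+O(\ep^3).
\end{equation}
If $I_0=0$, the family contributes no residue. If $I_0\ne0$, all four graphs are
admissible and have no ears, by 4.1.2. They all have poles, so by 4.1.3 they have
no singular corners outside the marked triangle.

Deleting the side $jk$ replaces the corner factors $\br{jlk}\br{jki}$ and
$\br{kij}\br{kjl'}$ by $\br{jli}$ and $\br{kil'}$, where $l,l'$ are the adjacent
neighbours. At $\ep=0$ we have $\br{jli}=-\br{jlk}$ and $\br{kil'}=-\br{kjl'}$.
The denominator therefore just loses the factor $\ep^2s_{jk}$, and similarly for
the other sides. The total residue of the family is proportional to the left-hand
side of (\ref{key}) and vanishes. This completes the proof that $A(P)$ is
independent of $Z_*$.

\subsection{Supersymmetry}

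The rigid motions leave every $S_\Gamma$ invariant. Integration by parts gives
$A(\partial_\Xi P')=0$ for any $P'$ of degree 17 and any supersymmetry with
$\Xi(Z_*)=0$. Since $A$ does not depend on $Z_*$, this holds for all sixteen
supersymmetries.

At a generic point they act freely on the 24 variables
$\theta_1^+,\ldots,\theta_6^+$. We choose sixteen linear coordinates along the
orbits and eight invariant ones. Every monomial of degree 16, except the product
of the first sixteen coordinates, has the form $\partial_\Xi P'$. Therefore
\begin{equation}\label{F}
A(P)=F\,J(P),\qquad J(P)=\int d^{16}\Xi\;P(\delta\theta^+),
\end{equation}
where $F$ is a rational function on $\cC_6$ which depends neither on $P$ nor on
$Z_*$. It is invariant under $SL(\T)\times SL(\T')$, has degree $-4$ in each point,
and is symmetric in $1,\ldots,6$ and in $7,\ldots,n$. For physical points
(\ref{match}) gives
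\begin{equation}\label{GF}
G_n^{\rm max}={\cal I}_n\,F .
\end{equation}

\subsection{Rotations which mix $x$ and $y$}

We can now adapt $P$ and $Z_*$ to the transformation under study. Let
$x_0\in\Lambda^2\T$ and $y_0\in\Lambda^2\T'$ satisfy $\Pf x_0=\Pf y_0=0$. Then
\begin{equation}\label{rot}
x\to x+t\,(y_0\cdot y)\,x_0,\qquad y\to y+t\,(x_0\cdot x)\,y_0
\end{equation}
is a one-parameter subgroup of $SO(12)$. It keeps the first six points physical if
\begin{equation}\label{cond}
y_0\cdot y_a=0\quad(a=1,\ldots,4),\qquad x_0\cdot x_5=x_0\cdot x_6=0 .
\end{equation}
We shall show that it then leaves $F$ invariant.

Take a generic point of $\cC_6$ and a generic $Z_*$. We put $x_0=\nu\wedge Z_*$
with $\nu=W_5\times W_6\in V^*$, so that $x_0\cdot x_i=\nu\cdot W_i$. This is the
line through $Z_*$ meeting $L_5$ and $L_6$, a generic solution of the second
condition. Let $y_0=y_{01}\wedge y_{02}$, with plane $\Pi_0$, be either of the two
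solutions of the first. The rotation fixes all $W_i$ and $s_{ij}$, and hence the
denominators in (\ref{w}). For $a\le4$ it moves $\Pi_a$ inside the fixed
hyperplane $H_a=\Pi_a+\Pi_0$. For all $t$ we may thus use the same polynomial $P$
in the variables $\theta_a(u)$, namely the product of the sixteen components of
\begin{equation}
\theta_a\bmod H_a\quad(a=1,\ldots,4),\qquad\theta_5\bmod\Pi_5,\qquad
\theta_6\bmod\Pi_6 .
\end{equation}

First we check that $J(P)\ne0$. We have to show that $\Xi(L_a)\subset H_a$,
$\Xi(L_5)\subset\Pi_5$ and $\Xi(L_6)\subset\Pi_6$ imply $\Xi=0$. The data form an
irreducible family, as one sees by choosing $y_0$ first, so one example suffices.
If $H_1=H_2\ne H_3=H_4$, the first condition gives
$\Xi(\T)\subset H_1\cap H_3=\Pi_0$. The other two then give $\Xi=0$, since
$\Pi_0\cap\Pi_5=\Pi_0\cap\Pi_6=0$.

Next, $J(P)$ does not depend on $t$. Among the first six points, (\ref{susy})
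changes only at 5 and 6. The change of $\delta\theta_5(u)$ is a multiple of
$\chi\br{W_5\,u\,W_6}$. In $P$ we may replace $\chi$ here by its projection $\chi'$
on $\Pi_0$ along $\Pi_5$. The change is then absorbed by shifting $\xi$ by a
multiple of $W_6\chi'$, which affects neither $\theta_6$ nor $\theta_a\bmod H_a$.
Point 6 is treated in the same way, and the Jacobian is one.

Finally, each $I_\Gamma$ is independent of $t$. To an edge $e$ directed from $i$
to $j$ we attach the pair of vectors
\begin{equation}
\omega_{e\rho}=(\eta_ey_{0\rho})\;W_i\times W_j\in V^*,\qquad\rho=1,2,
\end{equation}
which changes sign with the direction. Let $q_i$ be the sum of the $\omega_e$
leaving $i$. For $i\ne5,6$ the components of $\theta_i$ along $\Pi_0$ are absent
from $P$, and integrating over them imposes $q_i=0$. Then $q_5=-q_6$ annihilates
both $W_5$ and $W_6$, and so is proportional to $\nu$. Modulo $\nu$, therefore,
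$\omega$ is conserved at every vertex. Since the graph lies on a sphere, there are
potentials $\pi$ on its faces such that
\begin{equation}
\omega_e=\pi_{{\rm left}(e)}-\pi_{{\rm right}(e)}\pmod\nu .
\end{equation}
These are the vertices of Maxwell's reciprocal figure. We introduce the
antisymmetric form
$[\omega,\omega']=\det(\nu,\omega_1,\omega'_2)-\det(\nu,\omega_2,\omega'_1)$.
Using $\det(\nu,W_i\times W_j,W_i\times W_k)=(\nu\cdot W_i)\br{ijk}$, we find that
(\ref{rot}) changes the exponent (\ref{S}) by
\begin{equation}\label{area}
\frac t2\sum_i\sum_{a<b}[\omega_{e_a},\omega_{e_b}]
=\frac t2\sum_i\sum_a[\pi_{{\rm right}(e_a)},\pi_{{\rm left}(e_a)}]=0 .
\end{equation}
The last step holds because each edge occurs once in each direction. Thus $F$ is
invariant under (\ref{rot}).

These rotations are all that we need. At a generic point $x_1,\ldots,x_6$ and
$y_1,\ldots,y_6$ are bases. The 36 generators of $SO(12)$ outside
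$so(6)\oplus so(6)$ can then be labelled by $6\times6$ matrices $M$, the generator
of (\ref{rot}) having $M_{ab}=(x_0\cdot x_a)(y_0\cdot y_b)$. A generator is
tangent to $\cC_6$ exactly when $\delta\Pf x_a=M_{aa}=0$ for all $a$. The
solutions of (\ref{cond}) span the orthogonal complements of $y_1,\ldots,y_4$ and
of $x_5,x_6$, so they give all matrices supported on $a\le4$, $b\ge5$. Permuting
the six points we obtain all matrices with zero diagonal. We conclude that $F$ is
annihilated by every generator of $SO(12)$ which is tangent to $\cC_6$.

\section{The ten-dimensional function and its singularities}

Consider the map $SO(12)\times\cC_6\to\cC$, $(g,X)\mapsto gX$. By section 4.3,
$F(X)$ is locally constant on its generic fibre. We show in the appendix that the
map is dominant and that this fibre is irreducible. Hence $F$ is the restriction
of an $SO(12)$-invariant rational function $f_n$ on $\cC$.

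To find its singularities we use a second fact from the appendix. Call
$X\in\cC$ {\it regular} if $X_1,\ldots,X_6$ are linearly independent, any three of
the $X_i$ are linearly independent, the Gram matrix of $X_1,\ldots,X_4$ is
non-degenerate and $s_{12}s_{34}\ne0$. Near a regular point there is a rotation,
depending holomorphically on $X$, which brings $X$ into $\cC_6$ with
\begin{equation}\label{frame}
y_1=y_3=0,\qquad\hbox{all }\br{ijk}\ne0,\qquad J(P_0)\ne0,\qquad
P_0=\prod_{a=1}^4(\theta_a^+)^4 .
\end{equation}
For generic $X$ and $n\ge7$ the seventh point can be made physical as well.

In such a frame $A(P_0)/J(P_0)$ is unchanged by the exchange of points 6 and 7.
Together with the permutations found in section 4.2, this shows that $f_n$ is
totally symmetric. Moreover, near any regular point,
\begin{equation}\label{local}
f_n=\sum_{\Gamma\ {\rm admissible}}\frac{h_\Gamma(X)}{\prod_{e\in\Gamma}s_e}
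\end{equation}
with holomorphic numerators $h_\Gamma$.

Outside a set of codimension two, every configuration is regular after a
relabelling. For the independence conditions this is clear. Where they hold, the
$s_{ab}$ with $a<b\le6$ are part of a system of local coordinates. The principal
$4\times4$ minors of their matrix have no common factor, because each variable is
missing from one of them. A non-zero minor in turn requires two disjoint pairs
with non-zero $s$. It follows from (\ref{local}) that $f_n$ has poles only at
$s_{ij}=0$.

These poles are simple. By symmetry it suffices to look at $s_{13}=0$, whose
generic point is regular. Since $y_1=y_3=0$, two edges joining 1 and 3 would enter
(\ref{S}) only through the sum of their $\eta$'s, and $I_\Gamma$ would vanish.
The variety $\cC$ is a product of quadric cones and is normal, so
$p_n=f_n\prod_{i<j}s_{ij}$ is a polynomial. Its degree in each point is
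$(n-1)-4$. In view of (\ref{GF}), this proves (\ref{main}).

By the first fundamental theorem for the orthogonal group \cite{weyl}, $p_n$ is a
polynomial in the $s_{ij}$ plus terms linear in the determinants of twelve of the
$X_i$. We write $\hat f_n(s_{ij})$ for the part of $f_n$ which is even under
reflections and so contains no determinants. For $n\le11$ it is all of $f_n$.

We now return to the four-point functions, with $n=4+\ell$. We take the
coefficient of $(\theta_5^+)^4\cdots(\theta_n^+)^4$ in (\ref{main}) and put
$y_5=\cdots=y_n=0$, which selects the Lagrangians. The coefficient in ${\cal I}_n$
is the usual superconformal prefactor $R_{1234}\prod_{a<b\le4}x_{ab}^2$
\cite{ehks}. What multiplies it is the reduced integrand ${\cal H}$ of \cite{cc}.
The $X_i$ now span at most ten dimensions, so the determinants drop out. Up to a
conventional constant factor we obtain, for every $\ell\ge2$,
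\begin{equation}\label{four}
\sum_{k_1,\ldots,k_4\ge2}{\cal H}^{(\ell)}_{k_1k_2k_3k_4}
=\hat f_{4+\ell}(s_{ij}),\qquad
s_{ij}=\begin{cases}x_{ij}^2(1-d_{ij}),&i,j\le4,\\[2pt]
x_{ij}^2,&\hbox{otherwise,}\end{cases}
\end{equation}
where ${\cal H}_{k_1k_2k_3k_4}$ is the term of degree $k_a-2$ in $y_a$. This is
the conjecture of \cite{cc}, their equation (3.21). At $d_{ij}=0$ the right-hand
side is the stress-tensor integrand.

One consequence concerns the coefficients ${\cal F}^{(\ell)}_{\{b\}}$ of
$\prod d_{ij}^{\,b_{ij}}$ in (\ref{four}). The numerator has degree $\ell-1$ in
$X_1$, so only the powers $s_{12}^{\,c}$ with $-1\le c\le\ell-2$ occur. For
$b_{12}\ge\ell-1$ only $c=-1$ contributes, and therefore
\begin{equation}
{\cal F}^{(\ell)}_{\{b_{12},\ldots\}}={\cal F}^{(\ell)}_{\{\ell-1,\ldots\}}
\qquad\hbox{for }b_{12}\ge\ell-1 .
\end{equation}
The saturation found up to five loops in \cite{cdhs,cggp} thus holds with the
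same bound at all orders.

Finally, for $6\le n\le12$ the $s_{ij}$ are algebraically independent, and we can
show that the denominator of each monomial of $\hat f_n$ is a planar graph. For
$n=6$ the weights allow only the octahedron. For $n\ge7$ it suffices, by
Kuratowski's theorem \cite{diestel}, to show that the multiple residue at $s_e=0$,
$e\in K$, vanishes for each non-planar graph $K$ with valences at most four.

Take a generic Gram matrix with zeros on $K$ and on the diagonal. If $n\ge10$, the
complement of $K$ has valences at least $n/2$, so it contains a Hamiltonian cycle
by Dirac's theorem \cite{diestel}. The matrix is then non-degenerate and is
realised by linearly independent vectors in $\C^{12}$. For $n<10$ we obtain
independent vectors by first adding isolated vertices to $K$. The complement of
$K$ also contains two disjoint edges, which we label 12 and 34. The configuration
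and its mirror image are then regular, and the $s_{ij}$ are part of a system of
local coordinates. Each graph in (\ref{local}) is planar and so misses an edge of
$K$. The residue therefore vanishes.

Caron-Huot and Coronado checked by a rank computation that the symmetrised planar
graphs are linearly independent in four dimensions for $\ell\le7$ (\cite{cc},
section 3.5). Given this, $\hat f_{4+\ell}$ is for $2\le\ell\le7$ precisely the
published planar stress-tensor integrand with $x_{ij}^2$ replaced by $s_{ij}$.
Equation (\ref{four}) then establishes their predictions for all weights at six
and seven loops.

\section{Conclusions}

We have proved that the maximally nilpotent planar correlators of half-BPS
multiplets have ten-dimensional conformal symmetry for any number of points. In
particular, at each loop order a single function generates the four-point
integrands of all weights. Equations (\ref{w}) and (\ref{F}) express this function
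as a finite sum of Gaussian integrals over planar graphs. The ten-dimensional
metric enters through the identity (\ref{key}). The topology of the sphere is
essential in (\ref{area}), since on a surface of higher genus the potentials
$\pi$ need not exist.

Three points are left open. We have not decided whether the determinants allowed
for $n\ge12$ actually occur, although they cannot affect the four-point
integrands. Beyond seven loops we have not shown that $\hat f_n$ is the particular
representative of the stress-tensor integrand found in \cite{high}, as the two
could differ by Gram determinants which vanish in four dimensions. Lastly, our
results concern integrands. The duality with Coulomb-branch amplitudes proposed in
\cite{cc} is a separate statement, for which the extended rules of section 3 may
be a useful starting point.

\appendix
\section{Frames for null vectors in twelve dimensions}

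We first construct the frame (\ref{frame}) near a regular configuration. The map
$X\mapsto W$ is the scalar product with the null 3-plane $N=\{W=y=0\}$, and
rotating the configuration is equivalent to moving $N$. Let $E$ be the span of
$X_1,\ldots,X_6$. For generic $N$ the following open conditions hold.
\begin{itemize}
\item[(i)] All $\br{ijk}$ are non-zero.
\item[(ii)] $Q$ is non-degenerate on the three-dimensional space
$E_0=\{X\in E:\ W=0\}$.
\item[(iii)] $Q\neq0$ on the line in $E_0$ which lies in the span of
$X_1,\ldots,X_4$.
\end{itemize}
The null 3-planes form an irreducible variety, so it is enough to satisfy each
condition separately. For $d\ge7$ the representation $\Lambda^3\C^d$ of $SO(d)$ is
irreducible, and hence spanned by null 3-planes. This gives (i). For (ii), choose
a non-degenerate three-dimensional $E'\subset E$, and take $N$ in
$E'^\perp\cong\C^9$ with non-degenerate pairing against $E\cap E'^\perp$. Then
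$E_0=E'$. The same argument with a non-null line in the span of $X_1,\ldots,X_4$
gives (iii).

For any linear map $B:V\to\Lambda^2\T'$ the transformation
\begin{equation}
W\to W,\qquad y\to y+B(W),\qquad
U\cdot u\to U\cdot u+\big(y+\tfrac12B(W)\big)\cdot B(u)
\end{equation}
belongs to $SO(12)$. We use it to set $y_1=y_3=0$ and $y_2=z$, with $z$ arbitrary.
For $a\ge4$, $X_a$ is a combination of $X_1,X_2,X_3$ plus a vector with $W=0$. The
$y$-part $z_a$ of this vector does not depend on $B$, and $y_a=c_az+z_a$ with
$c_a\ne0$ by (i). The first six points are physical if
\begin{equation}\label{zeq}
\Pf z=0,\qquad c_a\,z\cdot z_a+\Pf z_a=0\quad(a=4,5,6).
\end{equation}
By (ii), $z_4,z_5,z_6$ span a non-degenerate three-dimensional space. The linear
equations fix the component of $z$ in this space. The first equation then
prescribes $\Pf z_\perp$ for the component in the orthogonal complement. It has a
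solution with $z_\perp\ne0$, which continues holomorphically to nearby
configurations. For generic $X_7$, the condition that point 7 be physical confines
$z_\perp$ to a generic affine plane, so it can be satisfied too.

By (iii), $y_2\cdot y_4=-\Pf z_4/c_4\ne0$, so $\Pi_2\cap\Pi_4=0$. We choose
$\Pi_1=\Pi_2$ and $\Pi_3=\Pi_4$. Since $x_1\cdot x_2=s_{12}$ and
$x_3\cdot x_4=s_{34}$ are non-zero, $L_1+L_2=L_3+L_4=\T$. A supersymmetry which
fixes $\theta_1^+,\ldots,\theta_4^+$ therefore has
$\Xi(\T)\subset\Pi_2\cap\Pi_4=0$. Thus $J(P_0)\ne0$, and (\ref{frame}) is
established. In particular the map $SO(12)\times\cC_6\to\cC$ is dominant.

It remains to show that its generic fibre is irreducible. We may restrict to the
dense open set on which $x_1,\ldots,x_6$ and $y_1,\ldots,y_6$ are bases. A point
of the fibre over $X$ is a rotation which makes $X_1,\ldots,X_6$ physical. It is
determined by their images $(x_a,y_a)$ up to the connected stabiliser $SO(6)$. By
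Witt's theorem all six-tuples with the Gram matrix $s=(s_{ab})$ occur as images.
The Gram matrix $h$ of the $x_a$ is then any symmetric matrix with zero diagonal
such that $h$ and $h-s$ are invertible, and $h-s$ is the Gram matrix of the $y_a$.
For given $h$ the images form four orbits of the connected group
$SO(6)\times SO(6)$, distinguished by the signs of
\begin{equation}
\sqrt{\det h},\qquad\sqrt{\det(h-s)} .
\end{equation}
The polynomial $\det h$ is not a square. A square root would be a sum over
perfect matchings of the six labels, and its square could not contain the
monomial $h_{12}h_{23}h_{13}h_{45}h_{56}h_{46}$, which does occur in $\det h$. For
generic $s$ the polynomials $\det h$ and $\det(h-s)$ have no common factor, so
their product is not a square either. The fourfold cover of the space of matrices
$h$ is therefore irreducible, and so is the fibre.

\begin{thebibliography}{99}

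\bibitem{ehssw} B. Eden, P.S. Howe, C. Schubert, E. Sokatchev and P.C. West,
{\it Four-point functions in $N=4$ supersymmetric Yang-Mills theory at two loops},
hep-th/9811172.

\bibitem{gps} F. Gonzalez-Rey, I. Park and K. Schalm, hep-th/9811155.

\bibitem{two} B. Eden, C. Schubert and E. Sokatchev, hep-th/0003096;
M. Bianchi, S. Kovacs, G. Rossi and Y.S. Stanev, hep-th/0003203.

\bibitem{ehks} B. Eden, P. Heslop, G.P. Korchemsky and E. Sokatchev,
arXiv:1108.3557 and arXiv:1201.5329.

\bibitem{high} J.L. Bourjaily, P. Heslop and V.-V. Tran, arXiv:1609.00007;
J.L. Bourjaily, S. He, C. Shi and Y. Tang, arXiv:2503.15593;
{\it The four-point correlator integrand of planar $N=4$ SYM at thirteen loops},
arXiv:2612.50423.

\bibitem{int} J. Drummond, C. Duhr, B. Eden, P. Heslop, J. Pennington and
V.A. Smirnov, arXiv:1303.6909; {\it The four-loop stress-tensor correlator:
simplicity, OPE data and energy correlators}, arXiv:2612.18437.

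\bibitem{cdhs} D. Chicherin, J. Drummond, P. Heslop and E. Sokatchev,
JHEP 08 (2016) 053, arXiv:1512.02926.

\bibitem{cggp} D. Chicherin, A. Georgoudis, V. Gon\c{c}alves and R. Pereira,
JHEP 11 (2018) 069, arXiv:1809.00551.

\bibitem{cc} S. Caron-Huot and F. Coronado, {\it Ten dimensional symmetry of
$N=4$ SYM correlators}, arXiv:2106.03892.

\bibitem{ct} S. Caron-Huot and A.-K. Trinh, arXiv:1809.09173.

\bibitem{ccm} S. Caron-Huot, F. Coronado and B. M\"uhlmann, {\it Determinants in
self-dual $N=4$ SYM and twistor space}, JHEP 08 (2023) 008, arXiv:2304.12341.

\bibitem{cdehkms} D. Chicherin, R. Doobary, B. Eden, P. Heslop, G.P. Korchemsky,
L. Mason and E. Sokatchev, arXiv:1412.8718.

\bibitem{giant} S. He, C. Shi, Y. Tang and C. Wen, arXiv:2605.14281;
{\it Giant gravitons and ten-dimensional conformal symmetry}, arXiv:2612.44933.

\bibitem{mass} M. Kiermaier, arXiv:1105.5385;
H. Elvang, D.Z. Freedman and M. Kiermaier, arXiv:1111.0635.

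\bibitem{dual} L.F. Alday, J.M. Henn, J. Plefka and T. Schuster, arXiv:0908.0684;
S. Caron-Huot and D. O'Connell, arXiv:1010.5487.

\bibitem{maxwell} J.C. Maxwell, {\it On reciprocal figures and diagrams of forces},
Phil. Mag. 27 (1864) 250.

\bibitem{weyl} H. Weyl, {\it The Classical Groups}, Princeton University Press (1939).

\bibitem{diestel} R. Diestel, {\it Graph Theory}, Springer, chapters 4 and 10.

\end{thebibliography}

\end{document}
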